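\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kbar}{\overline{k}}
\newcommand{\Xtil}{\widetilde{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
\newcommand{\np}{\medskip\noindent}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

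\title[Best approximation on wonderful varieties]{Highest roots, Seshadri constants, and McKinnon's conjecture for wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKinnon conjectured that the best rational approximations to a rational point of a projective variety can be found on a curve, provided some rational curve passes through the point. We prove this unconditionally for the wonderful compactification of every split adjoint group, at every rational point, and express the approximation constant in terms of the root system. We also prove the conjecture at the base point of any normal equivariant compactification of a symmetric space with split stabilizer, and, after a finite extension of the ground field, at every point of every wonderful variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety over a number field $k$, let $L$ be an ample line bundle on $X$, and fix a place $v$ of $k$. A rational point which is $v$-adically close to a given point $x$, but different from it, has large height. The approximation constant $\alpha_x(L)$ measures this effect. Roughly, it is the least $\alpha$ for which there are rational points $y\to x$ with
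$$H_L(y)\approx d_v(x,y)^{-\alpha}.$$
McKinnon proposed that this number is always accounted for by a single curve.

\np
{\bf Conjecture (\cite[Conjecture 2.7]{McK}):} {\em Let $x\in X(k)$ lie on a rational curve defined over $k$. Then some curve $C\subseteq X$ contains a sequence of $k$-points $x_i\to x$ whose approximation constant equals $\alpha_x(L)$.}

\medskip
Such a $C$ is called a {\em curve of best approximation}. To prove the conjecture in a given case one has to bound the approximation constants of all sequences from below, and the bound has to be exact.

\np
{\bf Earlier work.} The conjecture is known for various rational surfaces \cite{McK,MR2} and for a class of toric varieties \cite{Hu}. Results for split surfaces, toric varieties and horospherical varieties have been obtained assuming Vojta's conjecture \cite{LMS,MS,MoS}. The closest work to ours is that of Manon, McKinnon and Satriano \cite{MMS}, who take up the problem for the wonderful compactifications of adjoint groups. They prove the conjecture unconditionally in type $A$, and a weaker form of it in the other types. Here we prove the conjecture itself for split groups of every type.

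\np
{\bf Group compactifications.} Let $G$ be a nontrivial split adjoint semisimple group over $k$, with set of simple roots $\Delta$, and let $X$ be its wonderful compactification. The ample line bundles $L_\lambda$ on $X$ correspond to the regular dominant weights $\lambda$. The orbits $O_I$ of $G\times G$ correspond to the subsets $I\subseteq\Delta$, with $O_\Delta=G$. Viewing $I$ as a subset of the Dynkin diagram, put
\begin{equation}\label{eq:RI}
\begin{split}
R(I)={}&\{\text{highest roots of the connected components of $I$}\}\\
&\cup\{\text{simple roots orthogonal to every root in $I$}\}.
\end{split}
\end{equation}

\np
{\bf Theorem (\ref{thm:main}):} {\em For every $x\in O_I(k)$, every place $v$ and every ample $L_\lambda$,
$$\alpha_x(L_\lambda)=\ep_x(L_\lambda)=\min_{\beta\in R(I)}\pair{\lambda}{\beta},$$
and there is a curve of best approximation to $x$.}

\medskip
Here $\ep_x$ is the Seshadri constant. The curve is the closure of the orbit of $x$ under a conjugate of a root subgroup.

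\np
{\bf Examples.}
\begin{enumerate}
\item[(a)] If $G$ is simple with highest root $\theta$, then $\alpha_x(L_\lambda)=\pair{\lambda}{\theta}$ for all $x\in G(k)$. In type $E_8$ the variety $X$ has dimension $248$, and $\alpha_x(-K_X)=59$.
\item[(b)] If $G=\mathrm{PGL}_3$ and $\lambda=a\omega_1+b\omega_2$, then $\alpha_x(L_\lambda)$ is $a+b$ on the open orbit, $a$ and $b$ on the two orbits of codimension one, and $\min(a,b)$ on the closed orbit.
\end{enumerate}

\np
{\bf Locating all good approximations.} The conjecture asks for one optimal sequence. When $G$ is simple we can say where all of them lie. Call an irreducible curve meeting $G$ {\em minimal} if it is numerically equivalent to the closure of the highest root subgroup. These are the minimal rational curves studied by Brion and Fu \cite{BF}.

\np
{\bf Theorem (\ref{thm:gap}):} {\em Let $G$ be simple, $x\in G(k)$, and $L_\lambda$ ample. There is a $\delta>0$ such that any sequence with approximation constant less than $\pair{\lambda}{\theta}+\delta$ has all but finitely many of its terms on minimal curves through $x$.}

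\medskip
The same analysis gives the sharp lower bound for $\alpha_x(L_\lambda)$ over algebraic points $x$ of $G$, together with the cases of equality (Corollary \ref{cor:algebraic}).

\np
{\bf Symmetric spaces and general wonderful varieties.} The method needs little more than a sufficiently large stabilizer, and so it applies to other varieties.

\np
{\bf Theorem (\ref{thm:symmetric}):} {\em Let $G/H$ be a symmetric space of a semisimple group, with $H^\circ$ split. Then the conjecture holds at the base point of every normal projective equivariant compactification of $G/H$.}

\np
{\bf Theorem (\ref{thm:wonderful}):} {\em Let $X$ be any wonderful variety over $k$ and let $x\in X(\kbar)$. There is a finite extension $K/k$ such that the conjecture holds at $x$ over every number field containing $K$, for every place and every ample line bundle.}

\medskip
We do not know whether the extension in the last theorem can be avoided. In particular, we do not settle the conjecture over $k$ itself for arbitrary non-split groups.

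\np
{\bf Remarks on the proof.} Consider the filtration of the sections of $L$ by their order of vanishing at $x$. A section deep in the filtration gives a lower bound for the heights of those points near $x$ at which it does not vanish. Counting dimensions produces such sections, but it does not control their zero loci, and the best approximations may well lie there.

We use instead the fact that the stabilizer of $x$ preserves the filtration. By Borel's fixed point theorem, it is enough to test the leading terms of sections on the tangent lines which are stable under a Borel subgroup of the stabilizer. For a wonderful group compactification there are few such lines, and each is detected by an explicit matrix coefficient. For the more general results we apply the fixed point theorem to curves in place of tangent lines, an idea due to Hirschowitz \cite{Hi}. The passage from Seshadri constants to approximation constants is that of McKinnon and Roth \cite{MR1,MR2}. The curves which appear at the base point of a symmetric space were studied in \cite{BF,BKP}, and Seshadri constants at torus-fixed points of wonderful compactifications were studied in \cite{BHK}.

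\np
{\bf Organization of the paper.} In \S\ref{sec:constants} we recall what is needed about $\alpha_x$ and $\ep_x$. In \S\ref{sec:fixed} we prove two general results on Seshadri constants at a fixed point. Group compactifications are treated in \S\ref{sec:group} and \S\ref{sec:gap}, and the remaining varieties in \S\ref{sec:general}.

\np
{\bf Notation and conventions.} Varieties are geometrically integral and of positive dimension. We write line bundles additively, and $\PP(V)$ is the space of lines in $V$. The identity component of an algebraic group $H$ is $H^\circ$. Absolute values $\|\cdot\|_w$ are normalized so that the product formula holds on $k$. Heights are multiplicative and, like distances, are taken relative to $k$.

\section{Approximation constants and Seshadri constants}\label{sec:constants}

Let $X$ be a projective variety over $k$ and $L$ an ample line bundle. Fix a place $v$ of $k$, extended to $\kbar$, and let $d_v$ be the $v$-adic distance coming from a projective embedding of $X$, as in \cite[\S2]{MR1}. If $u_1,\ldots,u_r$ generate the maximal ideal of $x\in X(k)$, then
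\begin{equation}\label{eq:distance}
d_v(x,y)\asymp\max_j\|u_j(y)\|_v\qquad\text{for $y\in X(k_v)$ near $x$.}
\end{equation}

Let $x\in X(\kbar)$, and let $\{x_i\}$ be a sequence of distinct points of $X(k)$ with $d_v(x,x_i)\to0$. Its approximation constant is
$$\alpha_x(\{x_i\},L)=\inf\{\gamma\in\mathbb{R} : d_v(x,x_i)^\gamma H_L(x_i)\text{ is bounded above}\}.$$
The constant $\alpha_x(L)$ is the infimum of these numbers over all such sequences.

Let $\pi\colon\Xtil\to X_{\kbar}$ be the blowup at $x$, with exceptional divisor $E$. The Seshadri constant of a nef line bundle $L$ is
$$\ep_x(L)=\max\{\gamma\geq0:\pi^*L-\gamma E\text{ is nef}\}=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC},$$
where $C$ runs over the irreducible curves in $X_{\kbar}$ through $x$; see \cite[\S5.1]{La}.

The next two lemmas are due to McKinnon and Roth \cite{MR1,MR2}. We include the short proofs.

\begin{lemma}\label{lem:liouville}
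Let $x\in X(k)$ and let $L$ be ample.
\begin{enumerate}
\item[(a)] Suppose that $s\in H^0(X,aL)$ vanishes to order at least $r$ at $x$. If $x_i\to x$ and $s(x_i)\neq0$ for infinitely many $i$, then $\alpha_x(\{x_i\},L)\geq r/a$.
\item[(b)] $\alpha_x(L)\geq\ep_x(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $aL$ an adelic metric. For $y\in X(k)$ with $s(y)\neq0$ we have $H_L(y)^a\asymp\prod_w\|s(y)\|_w^{-1}$. Each function $\|s\|_w$ is bounded, and almost all of them are bounded by $1$. By \eqref{eq:distance} we also have $\|s(y)\|_v\ll d_v(x,y)^r$. Hence $d_v(x,y)^{r/a}H_L(y)\gg1$, which gives (a).

For (b), take a rational number $\gamma$ with $0<\gamma<\ep_x(L)$. Then $\pi^*L-\gamma E$ is ample. So for $a$ large and divisible, the sections of $aL$ vanishing to order at least $a\gamma$ at $x$ have no other common zero. Apply (a) to the members of a $k$-basis of this space, and let $\gamma\to\ep_x(L)$.
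\end{proof}

\begin{lemma}\label{lem:curve}
Let $\varphi\colon\PP^1_k\to X$ be a nonconstant morphism with $\varphi(0)=x$. Suppose that the maximal ideal of $x$ generates the ideal $(t^m)$ in the local ring at $0$. Then the image of $\varphi$ contains a sequence of $k$-points converging to $x$ with approximation constant $(\deg\varphi^*L)/m$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.13]{MR1} and its proof, there is a sequence $t_i\to0$ in $\PP^1(k)$ with approximation constant $1$ for $\Osh(1)$, and no sequence has a smaller one. Passing to a subsequence, we may assume that the points $\varphi(t_i)$ are distinct. Now use $d_v(x,\varphi(t_i))\asymp\|t_i\|_v^m$ and $H_L(\varphi(t_i))\asymp H(t_i)^{\deg\varphi^*L}$.
\end{proof}

\begin{corollary}\label{cor:criterion}
If in Lemma \ref{lem:curve} we have $(\deg\varphi^*L)/m=\ep_x(L)$, then $\alpha_x(L)=\ep_x(L)$ for every place $v$, and $\varphi(\PP^1)$ is a curve of best approximation to $x$.
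\end{corollary}

\section{Seshadri constants at a fixed point}\label{sec:fixed}

In this section we work over $\kbar$, and all groups are linear algebraic. The first result reduces a lower bound for $\ep_x$ to a statement about a few tangent directions.

\begin{lemma}\label{lem:lines}
Let a connected solvable group $S$ act on a smooth projective variety $X$, fixing a point $x$. Let $L$ be ample and $m>0$. Suppose that for every $S$-stable line $\ell\subseteq T_xX$ there is a section of $L$ which vanishes to order at least $m$ at $x$ and whose leading form does not vanish on $\ell$. Then $\ep_x(L)\geq m$.
\end{lemma}

\begin{proof}
A connected linear group acts trivially on the Picard group of $X$. Therefore $S$ permutes the divisors $D\in|L|$ with $\mult_xD\geq m$. Let $\Sigma\subseteq\PP(T_xX)$ be the intersection of their projectivized tangent cones. This set is closed and $S$-stable, and by hypothesis it contains no fixed point of $S$. By Borel's fixed point theorem it is empty.

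Let $C$ be an irreducible curve through $x$. Since $\Sigma$ is empty, the tangent cone of one of our divisors $D$ does not contain the tangent cone of $C$. Then $C\not\subseteq D$, and so
$$L\cdot C\geq\mult_xD\cdot\mult_xC\geq m\cdot\mult_xC.\qedhere$$
\end{proof}

The second result does not require any sections to be written down.

\begin{proposition}\label{prop:stable}
Let a connected group $H$ act on a normal projective variety $X$, fixing a point $x$. Assume that $H$ fixes no nonzero vector in the Zariski tangent space $T_xX$. Let $B$ be a Borel subgroup of $H$ with maximal torus $T$, and let $\mathcal{C}$ be the set of irreducible $B$-stable curves through $x$.
\begin{enumerate}
\item[(a)] Each $C\in\mathcal{C}$ is the closure of a one-dimensional $T$-orbit, and its normalization is a bijection $\PP^1\to C$.
\item[(b)] There are finitely many curves $C_1,\ldots,C_r\in\mathcal{C}$ such that, for every nef $L$,
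$$\ep_x(L)=\min_{1\leq j\leq r}\frac{L\cdot C_j}{\mult_xC_j}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Write $B=TU$ with $U$ unipotent. Since $H/B$ is complete, a $B$-fixed vector in an $H$-module is $H$-fixed. Thus $(T_xX)^B=0$.

Let $C\in\mathcal{C}$. The nonzero $B$-submodule $T_xC\subseteq T_xX$ contains a nonzero $U$-fixed vector. If $T$ acted trivially on $C$, this vector would be $B$-fixed. Hence $T$ acts nontrivially on $C$, and $C$ is the closure of an orbit $Ty$.

By Sumihiro's theorem there is a $T$-equivariant closed embedding $X\subseteq\PP(V)$, where $V$ is a $T$-module. Write $y=[y_0+\cdots+y_q]$, with nonzero weight vectors $y_j$ of distinct weights $\chi_j$. As $Ty$ is one-dimensional, the differences of these weights generate a group $\mathbb{Z}\eta$ of rank one. We may number them so that
$$\chi_j=\chi_0+a_j\eta,\qquad 0=a_0<a_1<\cdots<a_q,\qquad\gcd(a_1,\ldots,a_q)=1.$$
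Then $t\mapsto[\sum_jt^{a_j}y_j]$ extends to a bijective birational morphism $\PP^1\to C$. This proves (a).

The degree of $C$ in $\PP(V)$ is $a_q$, which depends only on the set $\{\chi_j\}$ of weights. The curves in $\mathcal{C}$ therefore have bounded degree, and so they have only finitely many numerical classes and multiplicities at $x$. Choose $C_1,\ldots,C_r$ to represent all the pairs of a class and a multiplicity which occur.

Let $L$ be nef, and suppose that $\gamma\geq0$ satisfies $L\cdot C_j\geq\gamma\mult_xC_j$ for all $j$. To prove (b) it suffices to show that $\pi^*L-\gamma E$ is nef. The group $B$ acts on $\Xtil$. An irreducible $B$-stable curve in $\Xtil$ is contained in $E$, or is disjoint from $E$, or is the strict transform of a member of $\mathcal{C}$. In each case $\pi^*L-\gamma E$ has nonnegative degree on it.

Now let $\Gamma\subseteq\Xtil$ be any irreducible curve. The closure of the $B$-orbit of $[\Gamma]$ in the Chow variety is projective and connected, and it contains a $B$-fixed point. So $\Gamma$ is numerically equivalent to an effective $B$-invariant cycle. The components of this cycle are $B$-stable because $B$ is connected. Hence $(\pi^*L-\gamma E)\cdot\Gamma\geq0$.
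\end{proof}

\section{The wonderful compactification of a group}\label{sec:group}

Let $G$ be a nontrivial split adjoint semisimple group over $k$. Fix a split maximal torus $T$ and opposite Borel subgroups $TU$ and $TU^-$. Let $\Phi^+$ and $\Delta$ be the sets of positive and simple roots. For $\beta\in\Phi^+$ choose an $\mathfrak{sl}_2$-triple $e_\beta,h_\beta,f_\beta$ over $k$, with $e_\beta\in\fg_\beta$ and $f_\beta\in\fg_{-\beta}$. For $I\subseteq\Delta$, let $P=MN$ and $P^-=MN^-$ be the opposite standard parabolic subgroups whose Levi factor $M$ has simple roots $I$. The centre $Z$ of $M$ is a split torus, because $G$ is adjoint. Gothic letters denote the corresponding Lie algebras.

Let $X$ be the wonderful compactification of $G$. It is a smooth projective variety on which $G\times G$ acts, extending the action $(g,h)\cdot y=gyh^{-1}$ on $G$. We use the following facts from \cite{DP}; see also \cite[\S6.1]{BK}.

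\np
{\bf Line bundles.} The Picard group of $X$ is identified with the weight lattice by $\lambda\mapsto L_\lambda$. For $\lambda$ dominant, let $V_\lambda$ be the irreducible $\fg$-module of highest weight $\lambda$. The natural map $G\to\PP(\End V_\lambda)$ extends to a morphism $\phi_\lambda$ on $X$, and $L_\lambda=\phi_\lambda^*\Osh(1)$. The bundle $L_\lambda$ is ample exactly when $\lambda$ is regular dominant, and $\phi_\lambda$ is then a closed embedding.

\np
{\bf The big cell.} There is an open embedding $U^-\times\Aff^\Delta\times U\to X$ on which
\begin{equation}\label{eq:cell}
\phi_\lambda(u,a,u')=[\,u\,D(a)\,u'\,].
\end{equation}
Here $D(a)$ acts on the weight space of weight $\lambda-\sum_{\gamma\in\Delta}n_\gamma\gamma$ as the scalar $\prod_\gamma a_\gamma^{n_\gamma}$. We write $u=\exp(\sum y_\beta f_\beta)$ and $u'=\exp(\sum y'_\beta e_\beta)$, and use $y_\beta,a_\gamma,y'_\beta$ as coordinates on this cell.

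\np
{\bf Orbits.} Let $z_I$ be the point of the big cell with $u=u'=1$, with $a_\gamma=1$ for $\gamma\in I$, and with $a_\gamma=0$ for $\gamma\notin I$. The orbits of $G\times G$ are the orbits $O_I$ of the points $z_I$. We have $\phi_\lambda(z_I)=[p]$, where $p$ is the projection onto the sum $V_I$ of the weight spaces with weights in $\lambda-\mathbb{Z}I$. The stabilizer of $z_I$ is generated by $N\times N^-$, $Z\times Z$ and the diagonal copy of $M$. Thus $O_I$ fibres over $G/P\times G/P^-$ with fibre $M/Z$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be regular dominant, let $x\in O_I(k)$, and define $R(I)$ by \eqref{eq:RI}. Then for every place $v$,
$$\alpha_x(L_\lambda)=\ep_x(L_\lambda)=\min_{\beta\in R(I)}\pair{\lambda}{\beta}.$$
There is a curve of best approximation to $x$, which is rational over $k$ and smooth at $x$.
\end{theorem}

We prove the theorem after three lemmas, which provide the curves, the sections and the stable tangent lines. Fix $I$ and a regular dominant $\lambda$. Let $v_\lambda$ be a highest weight vector, and put $m_\beta=\pair{\lambda}{\beta}$. Since $\lambda$ is regular, $m_\beta>0$ and $f_\beta v_\lambda\neq0$ for all $\beta\in\Phi^+$. Note also that $\fn\,p=0$ and $p\,\fn^-=0$.

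\begin{lemma}\label{lem:degree}
For $\beta\in R(I)$, let $\varphi_\beta\colon\PP^1_k\to X$ be the morphism extending $t\mapsto(\exp(tf_\beta),1)\cdot z_I$. Its image is smooth at $z_I=\varphi_\beta(0)$, with local parameter $t$, and $\deg\varphi_\beta^*L_\lambda=m_\beta$.
\end{lemma}

\begin{proof}
The morphism maps $\Aff^1$ isomorphically onto the $y_\beta$-axis of the big cell, which gives the first assertion. Its composite with $\phi_\lambda$ is given by the nowhere vanishing polynomial $\sum_jt^jf_\beta^jp/j!$. The degree is therefore the largest $j$ with $f_\beta^jV_I\neq0$. As $f_\beta^{m_\beta}v_\lambda\neq0$, it remains to show that $f_\beta^{m_\beta+1}V_I=0$.

Suppose that $\beta$ is the highest root of a component of $I$. Then $V_I$ is stable under $e_\beta$ and $f_\beta$. Since $\pair{\gamma}{\beta}\geq0$ for all $\gamma\in I$, the eigenvalues of $h_\beta$ on $V_I$ are at most $m_\beta$. Suppose instead that $\beta$ is a simple root orthogonal to $I$. Then $e_\beta$ kills $V_I$, and $h_\beta$ acts on $V_I$ as $m_\beta$. In both cases the claim follows from the representation theory of $\mathfrak{sl}_2$.
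\end{proof}

\begin{lemma}\label{lem:sections}
For each $\beta\in R(I)$ there are sections $s_\beta$ and $s'_\beta$ of $L_\lambda$ which vanish to order exactly $m_\beta$ at $z_I$, with leading forms proportional to $y_\beta^{m_\beta}$ and $(y'_\beta)^{m_\beta}$ respectively.
\end{lemma}

\begin{proof}
The weight $\lambda-m_\beta\beta$ is the reflection of $\lambda$ in $\beta$, so its weight space is a line, spanned by $w=f_\beta^{m_\beta}v_\lambda$. Let $v_\lambda^*$ and $w^*$ be the linear forms which take the value $1$ on $v_\lambda$ and $w$ respectively, and vanish on the other weight spaces. The linear forms
$$s_0(A)=v_\lambda^*(Av_\lambda),\qquad s_\beta(A)=w^*(Av_\lambda),\qquad s'_\beta(A)=v_\lambda^*(Aw)$$
on $\End V_\lambda$ define sections of $L_\lambda$. By \eqref{eq:cell}, the section $s_0$ trivializes $L_\lambda$ on the big cell, and there
$$s_\beta/s_0=w^*\Big(\exp\Big(\sum_{\gamma\in\Phi^+}y_\gamma f_\gamma\Big)v_\lambda\Big).$$

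A monomial $y_{\gamma_1}\cdots y_{\gamma_j}$ can occur in this polynomial only if $\gamma_1+\cdots+\gamma_j=m_\beta\beta$. Let $J\subseteq\Delta$ be the support of $\beta$. Each $\gamma_i$ is then supported in $J$. By the definition of $R(I)$, the root $\beta$ is the highest root of the irreducible root system with base $J$. So each $\gamma_i$ has height at most that of $\beta$, with equality only when $\gamma_i=\beta$. Comparing heights gives $j\geq m_\beta$, with equality only for the monomial $y_\beta^{m_\beta}$. That monomial has coefficient $1/m_\beta!$.

The same argument applies to $s'_\beta/s_0=v_\lambda^*(\exp(\sum y'_\gamma e_\gamma)w)$, since $e_\beta^{m_\beta}w$ is a nonzero multiple of $v_\lambda$.
\end{proof}

Let $S\subseteq G\times G$ be the subgroup generated by $N\times N^-$, $Z\times Z$ and the diagonal copy of $M\cap TU^-$. It is connected and solvable, and it fixes $z_I$.

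\begin{lemma}\label{lem:eigenlines}
Over $\kbar$, every $S$-stable line in $T_{z_I}X$ is spanned by $\partial/\partial y_\beta$ or by $\partial/\partial y'_\beta$ for some $\beta\in R(I)$.
\end{lemma}

\begin{proof}
Use $\phi_\lambda$ to view $T_{z_I}X$ as a subspace of $(\End V_\lambda)/\kbar p$. Differentiating \eqref{eq:cell}, we find that $\partial/\partial y_\beta=f_\beta p$ and $\partial/\partial y'_\beta=pe_\beta$. For $\gamma\in I$, the vectors $\partial/\partial a_\gamma$ span the image of $\mathfrak{t}\,p$. For $\gamma\in\Delta\setminus I$, the vector $\partial/\partial a_\gamma$ is the projection $p_\gamma$ onto the sum of the weight spaces with weights in $\lambda-\gamma-\mathbb{Z}I$. Thus
$$T_{z_I}X=(\fm/\mathfrak{z})\,p\ \oplus\ \fn^-p\ \oplus\ p\,\fn\ \oplus\bigoplus_{\gamma\in\Delta\setminus I}\kbar\,p_\gamma.$$

An element $(z,z')\in Z\times Z$ acts trivially on the first summand. On the vectors $f_\beta p$, $pe_\beta$ and $p_\gamma$ in the other three it acts by $\beta(z)^{-1}$, $\beta(z')$ and $\gamma(z)^{-1}\gamma(z')$ respectively. Every root of $\fn$ is nontrivial on $Z$, so no character of $Z\times Z$ occurs in two of the four summands. An $S$-stable line $\kbar\xi$ therefore lies in one of them. The unipotent group $N\times N^-$ fixes $\xi$, which means that
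\begin{equation}\label{eq:fixed}
\fn\,\xi\subseteq\kbar p\qquad\text{and}\qquad\xi\,\fn^-\subseteq\kbar p.
\end{equation}
We take the four summands in turn.

\smallskip
(1) The diagonal copy of $M$ acts on the first summand by the adjoint action on the semisimple Lie algebra $\fm/\mathfrak{z}$. The lines stable under $M\cap TU^-$ are the lowest root spaces of its simple factors. So $\xi$ is proportional to $f_\beta p$, where $\beta$ is the highest root of a component of $I$.

\smallskip
(2) Suppose that $\xi\in\fn^-p$. The diagonal copy of $T$ acts on this space with distinct weights, so we may take $\xi=f_\beta p$ for a root $\beta$ of $\fn$. By \eqref{eq:fixed}, $e_\beta f_\beta p=h_\beta p$ is a multiple of $p$. For $\gamma\in I$ both $\lambda$ and $\lambda-\gamma$ are weights of $V_I$. Hence $\beta$ is orthogonal to $I$.

Assume that $\beta$ is not simple, and choose a simple root $\gamma$ with $\pair{\beta}{\gamma}>0$. Then $\gamma\notin I$, so $e_\gamma\in\fn$, and $\beta-\gamma$ is a positive root. The operator $e_\gamma f_\beta p=[e_\gamma,f_\beta]p$ is a nonzero multiple of $f_{\beta-\gamma}p$. It sends $v_\lambda$ to a nonzero vector of a different weight, which contradicts \eqref{eq:fixed}. So $\beta$ is simple, and $\beta\in R(I)$.

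\smallskip
(3) Suppose that $\xi\in p\,\fn$. The argument of (2), with left and right multiplication exchanged, shows that $\xi$ is proportional to $pe_\beta$ for a simple root $\beta$ orthogonal to $I$.

\smallskip
(4) Suppose that $\xi=\sum_{\gamma\notin I}b_\gamma p_\gamma$. For $\gamma\in\Delta\setminus I$, the operator $e_\gamma\xi$ sends $f_\gamma v_\lambda$ to $b_\gamma m_\gamma v_\lambda$, while $p$ kills $f_\gamma v_\lambda$. By \eqref{eq:fixed} all $b_\gamma$ vanish, so this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $G(k)$ is transitive on the $k$-points of $G/P$ and of $G/P^-$. The map $M(k)\to(M/Z)(k)$ is surjective by Hilbert's Theorem 90. Hence $G(k)\times G(k)$ is transitive on $O_I(k)$, and we may assume that $x=z_I$.

Put $m=\min_{\beta\in R(I)}m_\beta$. By Lemmas \ref{lem:sections} and \ref{lem:eigenlines} the hypothesis of Lemma \ref{lem:lines} holds, so $\ep_x(L_\lambda)\geq m$. Choose $\beta\in R(I)$ with $m_\beta=m$. By Lemma \ref{lem:degree} the image of $\varphi_\beta$ has degree $m$ and is smooth at $x$, so $\ep_x(L_\lambda)=m$. Now apply Corollary \ref{cor:criterion} to $\varphi_\beta$.
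\end{proof}

\section{Sequences of best approximation}\label{sec:gap}

We keep the notation of \S\ref{sec:group}, and assume that $G$ is simple with highest root $\theta$. An irreducible curve $C\subseteq X_{\kbar}$ which meets $G$ is {\em minimal} if $L_\mu\cdot C=\pair{\mu}{\theta}$ for every weight $\mu$. By Lemma \ref{lem:degree} this agrees with the definition in the introduction.

Fix a regular dominant $\lambda$, and put $L=L_\lambda$ and $m=\pair{\lambda}{\theta}$. Let $\pi\colon\Xtil\to X_{\kbar}$ be the blowup at $1\in G$, so that $E=\PP(\fg)$, and set
$$F=\pi^*L-mE.$$

\begin{proposition}\label{prop:minimal}\mbox{}
\begin{enumerate}
\item[(a)] The line bundle $F$ is semiample.
\item[(b)] An irreducible curve $C$ through a point $x\in G(\kbar)$ satisfies $L\cdot C=m\cdot\mult_xC$ if and only if it is minimal. In that case $C$ is rational, and it is smooth at $x$.
\end{enumerate}
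\end{proposition}

\begin{proof}
Let $\kappa$ be the Killing form and $\Omega\subset\fg$ the adjoint orbit of $e_\theta$. This orbit is irreducible, and it spans $\fg$ because $\fg$ is simple. By Lemma \ref{lem:sections} with $I=\Delta$, the leading form of $s_\theta$ at $1$ is proportional to $\kappa(e_\theta,\cdot)^m$. The $G$-conjugates of $s_\theta$ therefore span a space $W\subseteq H^0(\Xtil,F)$ whose restriction to $E$ is spanned by the forms $\kappa(n,\cdot)^m$ with $n\in\Omega$.

We claim that $W$ embeds $E$ in projective space. For $\xi\in\fg$, let $\ell_\xi$ be the function $\kappa(\cdot,\xi)$ on $\Omega$. The map $\xi\mapsto\ell_\xi$ is injective, and the ring of functions on $\Omega$ is a domain. The map defined by $W$ on $E$ is $[\xi]\mapsto[\ell_\xi^m]$, so it has no base points. If $\ell_{\xi'}^m$ is proportional to $\ell_\xi^m$, or if $\ell_\xi^{m-1}\ell_{\xi'}$ is proportional to $\ell_\xi^m$, then $\xi'$ is proportional to $\xi$. Thus the map separates points and tangent vectors, which proves the claim.

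In particular the base locus of $|F|$ is disjoint from $E$. On this base locus $F$ agrees with $\pi^*L$ and so is ample. By a theorem of Fujita \cite{Fu} (see also \cite[Remark 2.1.32]{La}), a line bundle which is ample on its base locus is semiample. This proves (a).

For (b) we may assume that $x=1$. By Theorem \ref{thm:main} and linearity in $\mu$, every irreducible curve $C$ through $1$ satisfies
\begin{equation}\label{eq:allmu}
L_\mu\cdot C\geq\pair{\mu}{\theta}\mult_1C\qquad\text{for all dominant $\mu$.}
\end{equation}
If $C$ is minimal, this forces $\mult_1C=1$, and so $L\cdot C=m\cdot\mult_1C$.

Conversely, suppose that $L\cdot C=m\cdot\mult_1C$. The strict transform $\widetilde{C}$ then satisfies $F\cdot\widetilde{C}=0$. Some member of $W$ is nonzero at a point of $\widetilde{C}\cap E$, and this section trivializes $F$ on $\widetilde{C}$. Hence the map given by $W$ is defined and constant on $\widetilde{C}$. As it embeds $E$, the scheme $\widetilde{C}\cap E$ is a single reduced point. Thus $\mult_1C=E\cdot\widetilde{C}=1$ and $L_\lambda\cdot C=\pair{\lambda}{\theta}$. Since $\lambda$ is a combination of all the fundamental weights with positive coefficients, \eqref{eq:allmu} must be an equality for each fundamental weight. So $C$ is minimal.

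Finally, $V_\theta$ is the adjoint representation, so $\phi_\theta$ is injective on $G$. It maps a minimal curve birationally onto a curve of degree $\pair{\theta}{\theta}=2$, which is rational.
\end{proof}

\begin{theorem}\label{thm:gap}
There is a $\delta>0$, depending only on $G$ and $\lambda$, with the following property. Let $x\in G(k)$, let $v$ be any place, and suppose that
$$\alpha_x(\{x_i\},L_\lambda)<\pair{\lambda}{\theta}+\delta.$$
Then all but finitely many $x_i$ lie on minimal curves through $x$.
\end{theorem}

\begin{proof}
By translation we may assume that $x=1$. By Proposition \ref{prop:minimal}(a) there are a projective morphism $\psi\colon\Xtil\to Y$ with $\psi_*\Osh_{\Xtil}=\Osh_Y$, an ample line bundle $A$ on $Y$, and an integer $a>0$ such that $aF=\psi^*A$. Let $\Xi$ be the union of the positive-dimensional fibres of $\psi$. The fibres are connected, so $\Xi$ is the union of the curves on which $F$ has degree zero. No such curve is contained in $E$ or disjoint from $E$. By Proposition \ref{prop:minimal}(b), $\pi(\Xi)$ is therefore the union of the minimal curves through $1$.

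The morphism $\psi$ is an isomorphism over $Y\setminus\psi(\Xi)$. Choose $b>0$ so that the twist of $\psi_*\Osh(-E)$ by $bA$ is globally generated. Then $abF-E$ is generated by global sections outside $\Xi$. In other words, the sections of $abL$ which vanish to order at least $abm+1$ at $1$ have no common zero outside $\pi(\Xi)$. This space of sections has a finite basis defined over $k$. If infinitely many $x_i$ lie outside $\pi(\Xi)$, then one member of the basis is nonzero at infinitely many $x_i$, and Lemma \ref{lem:liouville}(a) gives $\alpha_x(\{x_i\},L)\geq m+1/(ab)$. So we may take $\delta=1/(ab)$.
\end{proof}

\np
{\bf Remark.} By \cite{BF}, outside type $A$ the minimal curves through $1$ are the closures of the conjugates of the highest root subgroup. For $\mathrm{PGL}_n$ they are the closures of the curves $t\mapsto1+t\xi$, with $\xi$ a matrix of rank one.

\medskip
For algebraic points we use the following theorem of McKinnon and Roth \cite[Theorem 6.3]{MR1}. For any projective variety, any ample $L$ and any algebraic point $x$, we have $\alpha_x(L)\geq\frac12\ep_x(L)$. Equality holds exactly when $x$ is defined over $k_v$ but not over $k$, and $x$ is a unibranch point of a curve $C$ which is rational over $k$ and satisfies $L\cdot C=\ep_x(L)\mult_xC$. By homogeneity, $\ep_x(L_\lambda)=m$ for all $x\in G(\kbar)$, and Proposition \ref{prop:minimal}(b) identifies the curves in question. We obtain the following.

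\begin{corollary}\label{cor:algebraic}
For every $x\in G(\kbar)$ we have $\alpha_x(L_\lambda)\geq\frac12\pair{\lambda}{\theta}$. Equality holds if and only if $x\in G(k_v)\setminus G(k)$ and $x$ lies on a minimal curve which is defined and rational over $k$.
\end{corollary}

For example, equality holds at $x=\exp(\tau f_\theta)$ for any algebraic number $\tau\in k_v\setminus k$.

\section{Symmetric spaces and general wonderful varieties}\label{sec:general}

We now apply Proposition \ref{prop:stable}. Let $G$ be a connected semisimple group over $k$, let $\sigma$ be an involution of $G$ defined over $k$, and let $H$ be a $k$-subgroup with $(G^\sigma)^\circ\subseteq H\subseteq G^\sigma$. Write $\fg=\fh\oplus\fp$ for the eigenspace decomposition of $\sigma$.

Over $\kbar$ the pair $(\fg,\sigma)$ is a direct sum of indecomposable pairs $\fh_j\oplus\fp_j$. Each nonzero $\fp_j$ is either a nontrivial irreducible $\fh_j$-module, or the sum of two irreducible modules on which the centre of $\fh_j$ acts by opposite nonzero characters (see \cite[\S26]{Ti} or \cite{BKP}). Hence the highest weights of the $H^\circ$-module $\fp$ are nonzero, each occurs once, and no two of them lie on a common ray.

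\begin{theorem}\label{thm:symmetric}
Assume that $H^\circ$ is split. Let $X$ be a normal projective $G$-variety over $k$ which contains $G/H$ as a dense open orbit, and let $x$ be the base point of $G/H$. Then for every ample $L$ and every place $v$ we have $\alpha_x(L)=\ep_x(L)$. For one of the highest weight vectors $\eta\in\fp$, the closure of $\{\exp(t\eta)x\}$ is a curve of best approximation to $x$.
\end{theorem}

\begin{proof}
Let $B=TU$ be a Borel subgroup of $H^\circ$ defined over $k$, with $T$ split. Since $T_xX=\fp$ has no nonzero $H^\circ$-fixed vector, Proposition \ref{prop:stable} applies. Let $C$ be an irreducible $B$-stable curve through $x$, over $\kbar$. It is the closure of an orbit $Ty$, and $y\in G/H$ because $G/H$ is open and $T$-stable.

Consider the map $\tau\colon G/H\to G$ given by $gH\mapsto g\sigma(g)^{-1}$. It is the composite of the finite \'etale map $G/H\to G/G^\sigma$ and an immersion, and it is equivariant when $H$ acts on $G$ by conjugation. The closure of the conjugacy class of $\tau(y)$ contains $\tau(x)=1$, so $\tau(y)$ is unipotent. As $\sigma(\tau(y))=\tau(y)^{-1}$, the nilpotent element $\eta=\log\tau(y)$ lies in $\fp$. The closure $\Gamma$ of $T\eta$ in $\fp$ is a $B$-stable curve containing $0$.

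It follows that the weights occurring in $\eta$ lie on one open ray, and that $\Gamma\setminus\{0\}=T\eta\cong\Gm$. The group $U$ preserves $\Gamma\setminus\{0\}$. It acts trivially there, since every morphism $\Aff^1\to\Gm$ is constant. So the weight components of $\eta$ are highest weight vectors. By the paragraph preceding the theorem there is only one such component, and thus $\Gamma=\kbar\eta$ is a highest weight line.

We have $\tau(\exp(t\eta)x)=\exp(2t\eta)$. Since $\tau$ is \'etale onto its image, $\tau^{-1}(\exp\Gamma)$ is a smooth curve, and so it has a single component through $x$. Therefore $C$ is the closure of $\{\exp(t\eta)x\}$, and it is smooth at $x$ with local parameter $t$.

The line $\Gamma$ is a weight space of the split torus $T$ in $\fp^U$, so after rescaling we may assume that $\eta$ is defined over $k$. Thus every irreducible $B$-stable curve through $x$ is parametrized over $k$. By Proposition \ref{prop:stable}(b) one of these curves computes $\ep_x(L)$, and Corollary \ref{cor:criterion} finishes the proof.
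\end{proof}

Taking the involution of $G\times G$ which exchanges the factors, and translating, gives the following.

\begin{corollary}\label{cor:groups}
Let $G$ be a split connected semisimple group, and let $X$ be any normal projective $G\times G$-equivariant compactification of $G$. For every $x\in G(k)$, every ample $L$ and every place $v$, the closure of $xU_\theta$ is a curve of best approximation to $x$, where $U_\theta$ is the highest root subgroup of a suitable simple factor of $G$.
\end{corollary}

\np
{\bf Wonderful varieties.} Let $G$ be a connected semisimple group, not necessarily split. A smooth projective $G$-variety $X$ is {\em wonderful} if the following hold over $\kbar$. There is an open orbit, whose complement is a union of smooth prime divisors $D_1,\ldots,D_r$ meeting transversally, with nonempty common intersection. Moreover, the orbit closures are exactly the intersections of subsets of the $D_i$. Each orbit closure is then wonderful as well.

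We need three standard facts; see \cite[\S30]{Ti}. Wonderful varieties are spherical \cite{Lu}. If $H$ is the stabilizer of a point of the open orbit, then $N_G(H^\circ)=N_G(H)$ and $N_G(H)/H$ is finite \cite[\S5]{BP}. Finally, at a fixed point of a Borel subgroup, the weights $\sigma_1,\ldots,\sigma_r$ of that subgroup on the fibres of $\Osh(D_1),\ldots,\Osh(D_r)$ are linearly independent. These weights are the spherical roots.

\begin{theorem}\label{thm:wonderful}
Let $X$ be a wonderful variety over $k$ and let $x\in X(\kbar)$. There are a finite extension $K/k$ and finitely many rational curves $C_1,\ldots,C_q$ through $x$, defined over $K$, with the following property. Over any number field containing $K$, for every place and every ample $L$, we have $\alpha_x(L)=\ep_x(L)$, and one of the $C_j$ is a curve of best approximation to $x$.
\end{theorem}

\begin{proof}
We first work over $\kbar$. Let $O$ be the orbit of $x$ and $H$ its stabilizer, and write $\overline{O}=\bigcap_{i\in J}D_i$. There is an exact sequence of $H$-modules
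$$0\longrightarrow\fg/\fh\longrightarrow T_xX\longrightarrow\bigoplus_{i\in J}\Osh(D_i)|_x\longrightarrow0.$$
We claim that neither outer term has a nonzero $H^\circ$-fixed vector.

The fixed vectors in $\fg/\fh$ form the Lie algebra of $N_G(H^\circ)/H^\circ$. This is zero because $\overline{O}$ is wonderful.

Suppose that $H^\circ$ acts trivially on $\Osh(D_i)|_x$ for some $i\in J$. Then $H$ acts trivially on $\Osh(aD_i)|_x$ for some $a>0$, so $\Osh(aD_i)$ has a nowhere vanishing $G$-invariant section over $O$. As a rational section over $\overline{O}$, it has a divisor of the form $\sum_{j\notin J}a_jD_j|_{\overline{O}}$. Hence $\Osh(aD_i)$ and $\Osh(\sum_{j\notin J}a_jD_j)$ are isomorphic on $\overline{O}$ as $G$-linearized line bundles. Comparing weights at a fixed point of a Borel subgroup in $\overline{O}$ gives $a\sigma_i=\sum_{j\notin J}a_j\sigma_j$. This contradicts the independence of the spherical roots, and proves the claim.

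So $H^\circ$ fixes no nonzero vector of $T_xX$. Let $C_1,\ldots,C_q$ be the curves given by Proposition \ref{prop:stable}(b), and let $\varphi_j\colon\PP^1\to C_j$ be their normalizations, with coordinates chosen so that $\varphi_j(0)=x$. Each $\varphi_j$ is bijective, so the maximal ideal of $x$ generates the ideal $(t^{m_j})$ at $0$, where $m_j=\mult_xC_j$. Let $K$ be a finite extension of $k$ over which all the $\varphi_j$ are defined. For every ample $L$ there is a $j$ with $(\deg\varphi_j^*L)/m_j=\ep_x(L)$, and Corollary \ref{cor:criterion} applies to $\varphi_j$ over any number field containing $K$ over which $L$ is defined.
\end{proof}

\np
{\bf Remark.} The last paragraph of the proof uses only that $X$ is normal and projective, and that $H^\circ$ fixes no nonzero tangent vector at $x$. The conclusion therefore also holds at every point of $G/H$ in any normal projective equivariant compactification, whenever $N_G(H^\circ)/H^\circ$ is finite. For this $G/H$ need not be spherical.

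\end{document}
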